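\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cK}{{\cal K}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}.\ }
\newcommand{\halmos}{\hfill$\Box$\medskip}

\begin{document}
\title{Exact Upper Boundaries for L\'evy Processes and Random Walks at Small and Large Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the L\'evy processes $X$ for which there is a nondecreasing function $B$ with $\limsup X_t/B(t)=1$ a.s., as $t\to0$ or as $t\to\infty$. The criterion is explicit in the L\'evy triplet, and no moment or regularity assumptions are made. The same criterion holds for random walks. It settles the existence problem for one-sided laws of the iterated logarithm with centering at zero or at the mean, which Pruitt left open in 1981. When no such $B$ exists, a single integral test on the positive jumps decides the crossing of every monotone boundary. For an arbitrary process and an arbitrary monotone boundary, we evaluate $\limsup X_t^+/B(t)$ to within absolute constant factors.
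\end{abstract}

\section{Introduction}\label{s1}

Let $X$ be a real L\'evy process and $B$ a positive nondecreasing function, and consider the passage times
\[
\overline T_B(r)=\inf\{t>0: X_t>rB(t)\},\quad r>0 .
\]
For $B(t)=t^b$, Griffin and Maller \cite{GM} asked when these times are asymptotically deterministic. In the almost sure sense this is rare. It requires bounded variation and a positive drift at small times, and a finite positive mean at large times. Behind the small time result is their Proposition 4.3, which says that no other process satisfies $\sup_{s\le t}X_s/B(t)\to1$ a.s. for any function $B$. Here we replace the limit by an upper limit. We ask which processes have an {\em exact boundary}, meaning a positive nondecreasing $B$ with
\begin{equation}\label{exact}
\limsup_{t\to L}\frac{X_t}{B(t)}=1\quad{\rm a.s.},
\end{equation}
where $L$ is $0$ or $\infty$. When $L=0$, \eqref{exact} says that $\overline T_B(r)$ is zero for $r<1$ and positive for $r>1$. When $L=\infty$, it says that the last passage above $rB$ is infinite for $r<1$ and finite for $r>1$.

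For a random walk $S_n$ this is the question of when there is a law of the iterated logarithm. Rogozin \cite{Ro}, Heyde \cite{He} and Kesten \cite{Ke} solved the two-sided problem with centering at the median. Pruitt \cite{P81} solved the one-sided problem for the median, and the two-sided problem for the centerings $0$ and $ES_n$. He recorded the one-sided problem for these last two centerings as open. As far as we know it has remained so. There are precise results for particular normings, notably those of Klass \cite{Kl} and, at small times, Savov \cite{Sa}. Power law boundaries are treated completely in \cite{KM}, \cite{DM5} and \cite{BDM}. For two-sided results with more general boundaries see \cite{EL} and \cite{Ku}.

The centering matters because $X_t$ may be negative with probability tending to one, and yet be positive at times arbitrarily close to $L$. Its upper limit is then decided by rare events, of which the subsequential limit laws retain no trace. Accordingly our answer, Theorem \ref{t1}, has two alternatives. The first is a limit condition of the kind found by Kesten and Pruitt. The second is the divergence of an integral taken over those scales at which the right tail of the L\'evy measure falls steeply. If both fail, Theorem \ref{t2} shows that the upper limit of $X_t^+/B(t)$ is $0$ or $\infty$ for every $B$, and says which. Theorem \ref{t3} evaluates this upper limit up to absolute constants in all cases, and so identifies the exact boundaries when they exist.

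Section \ref{s2} contains estimates for the upward movements of $X$. The main results are stated in Section \ref{s3} and proved in Section \ref{s4}, for small and large times together. Section \ref{s5} deals with random walks and Pruitt's problem.

Our notation largely follows \cite{GM}. The process $X$ starts at $0$ and has triplet $(\gamma,\sigma^2,\Pi)$, relative to the truncation $y{\bf 1}_{\{|y|\le1\}}$. We exclude the zero process. When $L=0$ we also exclude compound Poisson processes, which stay at $0$ for a positive time. For $x>0$ let $\pibar^+(x)=\Pi\{(x,\infty)\}$, $\pibar^-(x)=\Pi\{(-\infty,-x)\}$ and $\pibar=\pibar^++\pibar^-$. Write $[y]_x=(y\wedge x)\vee(-x)$, and let $Z^x$ be the L\'evy process obtained from $X$ on replacing each jump $y$ by $[y]_x$. The mean and variance of $Z^x_1$ are
\begin{equation}\label{AU}
A(x)=\gamma+\int_\R\big([y]_x-y{\bf 1}_{\{|y|\le1\}}\big)\Pi(\rmd y),\qquad
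U(x)=\sigma^2+\int_\R[y]_x^2\,\Pi(\rmd y).
\end{equation}
We set
\[
h(x)=\frac{x|A(x)|+U(x)}{x^2},\qquad \Xb_t=\sup_{s\le t}X_s,\qquad X^*_t=\sup_{s\le t}|X_s| ,
\]
and note that $h>0$ and $h\ge\pibar$. The symbols $\int_L$ and $\sum_L$ refer to a sufficiently small neighbourhood of $L$ in $(0,\infty)$; only their convergence or divergence will matter. Throughout, $x_k=4^k$ for $k\in\mathbb Z$, and $k$ is said to be near $L$ when $x_k$ is. The letter $C$ denotes an absolute constant whose value may vary.

\section{Upward Movements of $X$}\label{s2}

For $x>0$ let $T(x)=\inf\{t:X_t>x\}$ and $T^*(x)=\inf\{t:|X_t|>x\}$, and put
\[
m(x)=ET^*(x),\qquad w(x)=P(X_{T^*(x)}>0).
\]
We use the following bounds of Pruitt \cite{Pg} (see also \cite{KS}), valid for all $t,x>0$:
\begin{equation}\label{pru}
P(X^*_t\ge x)\le Cth(x),\qquad C^{-1}\le m(x)h(x)\le C,\qquad m(2x)\le Cm(x).
\end{equation}
The function $m$ is nondecreasing, and under our standing assumptions $m(x)\to L$ as $x\to L$. Stopping at $T(y)$ gives the inequality of Hoffmann-J{\o}rgensen \cite{HJ} in the form
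\begin{equation}\label{hj}
P(\Xb_t>2y+x)\le t\pibar^+(x)+P(\Xb_t>y)^2,\qquad t,x,y>0.
\end{equation}

A process which is usually negative may cross a boundary after a long climb from far below. To control such crossings we use the largest rise,
\[
M_t=\sup_{0\le s_1\le s_2\le t}(X_{s_2}-X_{s_1}),\qquad \tau(x)=\inf\{t:M_t>x\}.
\]
If $X_t\ge0$ and $s\le t$, then $X_s\le M_t$ and $-X_s\le X_t-X_s\le M_t$. Thus
\begin{equation}\label{rise}
X^*_t\le M_t\quad{\rm whenever}\quad X_t\ge0 .
\end{equation}
We shall also cut the path into {\em steps of size $x$}, at the times
\begin{equation}\label{steps}
\rho_0=0,\qquad \rho_{i+1}=\inf\{t>\rho_i:|X_t-X_{\rho_i}|>x\}.
\end{equation}
The steps are i.i.d. Each has mean duration $m(x)$, and is upward with probability $w(x)$.

\begin{lem}\label{l1}
Let $x>0$.

\noindent(i) For every stopping time $\rho$ with finite mean,
\begin{equation}\label{draw}
P(\tau(2x)\le\rho)\le \frac{w(x)}{m(x)}\,E\rho .
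\end{equation}
(ii) We have
\begin{equation}\label{quad}
w(4x)\le 8m(x)\pibar^+(x)+28w(x)^2 .
\end{equation}
(iii) If $y,N>0$ satisfy $2yA(y)+U(y)\le Ny^2\pibar^+(y)$, then for every $t>0$,
\begin{equation}\label{small}
w(x)\le \frac{m(x)}t+t\pibar^+(y)+\exp\Big(Nt\pibar^+(y)-\frac{x}{2y}\Big).
\end{equation}
\end{lem}

\pf{Lemma \ref{l1}}
(i) Write $\tau=\tau(2x)$, and let $\rho_\nu$ be the end of the first upward step. Before that time the values $X_{\rho_i}$ decrease, and the path is within $x$ of the most recent one. Hence $\tau\ge\rho_\nu$. Wald's identity, as in Page's calculation of run lengths \cite{Pa}, gives $E\tau\ge m(x)/w(x)$.

We may suppose $P(\tau<\infty)>0$. Then $E\tau<\infty$, because rises in disjoint time intervals are independent. On $\{\rho<\tau\}$ we have $\tau\le\rho+\tau'$, where $\tau'$ is defined like $\tau$ from the increments after $\rho$. So $E\tau\le E\rho+P(\rho<\tau)E\tau$, which gives \eqref{draw}.

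(ii) The expected number of jumps larger than $x$ in $[0,\rho_8]$ is $8m(x)\pibar^+(x)$. The probability that at least two of the first eight steps are upward is at most $28w(x)^2$. Suppose there is no such jump and at most one upward step. That step is then at most $2x$, so $\Xb_{\rho_8}\le3x$ and $X_{\rho_8}\le-5x$. Thus $X$ leaves $[-4x,4x]$ at the bottom.

(iii) Since $e^u-1-u\le u^2$ for $|u|\le1$,
\[
\log Ee^{Z^y_1/(2y)}\le \frac{A(y)}{2y}+\frac{U(y)}{4y^2}\le N\pibar^+(y).
\]
By Doob's inequality, $P(\sup_{s\le t}Z^y_s\ge x)$ is at most the last term in \eqref{small}. Also $X\le Z^y$ until the first jump larger than $y$, and $w(x)\le P(T^*(x)>t)+P(\Xb_t\ge x)$. The result follows by Markov's inequality.
\halmos

The next estimate is needed only for Theorem \ref{t3}. Let $\zeta_x$ be the time of the first jump larger than $x$. For $\theta\ge0$ we have $E(e^{\theta X_t};t<\zeta_x)=e^{t\psi_x(\theta)}$, where
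\[
\psi_x(\theta)=\gamma\theta+\frac{\sigma^2\theta^2}2+\int_\R\big(e^{\theta y}{\bf 1}_{\{y\le x\}}-1-\theta y{\bf 1}_{\{|y|\le1\}}\big)\Pi(\rmd y).
\]
This function is finite, continuous and convex, with $\psi_x(0)\le0$. Define
\begin{equation}\label{Gam}
\Gamma(t,x)=\sup\{u\ge0:\ t\psi_x(u/x)\le u\}\in[0,\infty].
\end{equation}

\begin{lem}\label{l2}
For all $t,x>0$,
\begin{align}
P(X_s>3x\ \text{for some}\ s\le t\ \text{with}\ s<\zeta_x)&\le e^{-2\Gamma(t,x)},\label{gup}\\
P(T(x)\le3t,\ T(x)<\zeta_x)&\ge C^{-1}e^{-2\Gamma(t,x)}.\label{glow}
\end{align}
\end{lem}

\pf{Lemma \ref{l2}}
For $u\ge0$ consider the mean one martingale
\[
W_s=\exp\big(uX_s/x-s\psi_x(u/x)\big){\bf 1}_{\{s<\zeta_x\}}.
\]
If $t\psi_x(u/x)\le u$, then $\sup_sW_s\ge e^{2u}$ on the event in \eqref{gup}. Doob's inequality gives \eqref{gup}.

For \eqref{glow} we may assume $\Gamma(t,x)<\infty$. Take $u=\Gamma(t,x)\vee1$, so that $q:=\psi_x(u/x)\ge u/t>0$. Stopped at $T(x)$, the martingale is bounded by $e^{2u}$, and it tends to $0$ on $\{T(x)=\infty\}$. Hence
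\[
e^{-2u}\le E(e^{-qT(x)};T(x)<\zeta_x)\le P(T(x)\le3t,\ T(x)<\zeta_x)+e^{-3u}.
\]
As $1\le u\le\Gamma(t,x)+1$, this proves \eqref{glow}.
\halmos

\section{Exact Boundaries for Small and Large Times}\label{s3}

Fix $L\in\{0,\infty\}$. By a {\em boundary} we mean a nondecreasing function $B:(0,\infty)\to(0,\infty)$ with $B(t)\to L$ as $t\to L$. The last requirement is automatic under \eqref{exact}, since $X_t\to0$ as $t\to0$ and $\limsup_{t\to\infty}X_t=\pm\infty$. For any boundary,
\[
\ell(B):=\limsup_{t\to L}\frac{X_t^+}{B(t)}=\limsup_{t\to L}\frac{\Xb_t}{B(t)}
\]
is a.s. constant, by the zero-one law of Blumenthal or of Kolmogorov. Thus an exact boundary exists iff $0<\ell(B)<\infty$ for some $B$. Here is our main result.

\begin{thm}\label{t1}
There is a positive nondecreasing function $B$ with $\limsup_{t\to L}X_t/B(t)=1$ a.s. if and only if either
\begin{equation}\label{I}
\limsup_{x\to L}\frac{2xA(x)+U(x)}{x^2\pibar^+(x)}=+\infty,
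\end{equation}
or
\begin{equation}\label{II}
\int_L\frac{x\pibar^+(x)}{x|A(x)|+U(x)}\,{\bf 1}_{\{\pibar^+(2x)\le\ve\pibar^+(x)\}}\,\rmd x=\infty\quad\text{for every}\ \ve>0 .
\end{equation}
In that case $B$ can be taken continuous and strictly increasing.
\end{thm}

\noindent{\bf Note:}\ If $\pibar^+(x)=0$, the ratio in \eqref{I} is read as $+\infty$ when its numerator is positive, and as $0$ otherwise. So \eqref{I} fails iff, for some $N>0$, we have $2xA(x)+U(x)\le Nx^2\pibar^+(x)$ for all $x$ near $L$.
\medskip

For a boundary $B$ let $g(x)=\sup\{t:B(t)<x\}$. This is positive and finite near $L$, and $g(x)\to L$ as $x\to L$. With $\Gamma$ as in \eqref{Gam}, put
\[
I(B)=\int_L\Big(g(x)\wedge\frac1{h(x)}\Big)\Pi(\rmd x),\qquad
J(B)=\sum\nolimits_L\exp\big(-2\Gamma(g(x_k),x_k)\big).
\]

\begin{thm}\label{t2}
Suppose that \eqref{I} and \eqref{II} both fail. Then for every boundary $B$,
\[
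\ell(B)=0\ \ \text{if}\ \ I(B)<\infty,\qquad\text{and}\qquad \ell(B)=\infty\ \ \text{if}\ \ I(B)=\infty .
\]
\end{thm}

\begin{thm}\label{t3}
For any $X$ and any boundary $B$, let $\lambda^*=\inf\{\lambda>0:I(\lambda B)+J(\lambda B)<\infty\}$, with $\inf\emptyset=\infty$. Then
\[
\lambda^*/6\le\ell(B)\le16\lambda^* .
\]
In particular, a multiple of $B$ is an exact boundary iff $0<\lambda^*<\infty$.
\end{thm}

The following example shows that \eqref{II} is needed, even for processes with mean zero. Take $L=\infty$ and $f(x)=1/(x\log^2x)$. Let $z_2\ge e$ and $z_{j+1}\ge j^2z_j$ for $j\ge2$. Let $\sigma=0$ and $\pibar^-\equiv0$, and define
\[
\pibar^+(x)=f(jz_j)\ \ {\rm for}\ z_j\le x<jz_j,\qquad \pibar^+(x)=f(x\vee e)\ \ {\rm for\ all\ other}\ x.
\]
Choose $\gamma$ so that $EX_1=0$. The integrals of $f$ over $[z_j,jz_j]$ and $[jz_j,j^2z_j]$ are comparable, so
\[
-A(x)=\int_x^\infty\pibar^+(y)\rmd y\asymp\frac1{\log x},\qquad U(x)=O\Big(\frac x{\log^2x}\Big).
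\]
Thus \eqref{I} fails. For $\ve<1/3$ and large $x$, the indicator in \eqref{II} is that of $\bigcup_j[z_j/2,z_j)$, and on this set the integrand is of order $1/(x\log x)$. Hence an exact boundary exists iff
\[
\sum_j\frac1{\log z_j}=\infty .
\]
It exists when $z_{j+1}=j^2z_j$, and it does not when $z_j=e^{j^2}$. In both cases $A(x)/(x\pibar(x))\to-\infty$, so by \cite{DM2} there is a function $b(t)>0$ with $X_t/b(t)\to-1$ in probability.

\bigskip\noindent{\bf Remarks:}\
(i)\ If $\pibar^+$ is of dominated variation at $L$, then \eqref{II} fails, and \eqref{I} alone is the criterion. Brownian motion satisfies \eqref{I} but not \eqref{II}. Positive relative stability, the property central to \cite{GM}, entails $A(x)/(x\pibar(x))\to\infty$ and hence \eqref{I}.

\noindent(ii)\ For symmetric $X$, \eqref{I} reads $\liminf x^2\pibar(x)/U(x)=0$. It is then implied by \eqref{II}, because $U(2x)\ge x^2\pibar(x)$. We recover the classical condition of partial attraction to the normal law \cite{Ro}, \cite{He}, \cite{Ke}.

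\noindent(iii)\ The integral $I(B)$ is of the type used by Feller \cite{Fe}, Erickson \cite{Er} and Chow and Zhang \cite{CZ} under restrictions on the boundary. Theorems \ref{t1} and \ref{t2} identify the processes for which this zero-infinity test is valid for all monotone boundaries.

\noindent(iv)\ The use of truncated exponential moments to locate upper quantiles within constant factors is well established; see for example \cite{KN}. Theorem \ref{t3} combines this idea with \eqref{rise}. Applied to $X$ and $-X$, it also evaluates $\limsup|X_t|/B(t)$. We have not tried to optimise the constants.

\section{Proofs}\label{s4}

We begin with some facts about boundaries. Given $B$, write $G(x)=g(x)\wedge m(x)$. This function is nondecreasing and tends to $L$ as $x\to L$. By \eqref{pru}, $I(B)<\infty$ iff $\int_LG\,\rmd\Pi<\infty$.

\begin{lem}\label{l3}
(i) For a boundary $B$ and an integer $n\ge1$, $\limsup_{t\to L}\Xb_{nt}/B(t)\le n\ell(B)$ a.s.

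\noindent(ii) Let $t_j\to L$ and $y_j\to L$ be positive sequences. There is a boundary $B$ with $B(t_j)\le y_j$ for all $j$ and $\ell(B)=\limsup_j\Xb_{t_j}/y_j$ a.s.

\noindent(iii) If $I(B)=\infty$, then $\ell(B)\ge1/2$.
\end{lem}

\pf{Lemma \ref{l3}}
(i) The process $(X_{nt})_{t\ge0}$ has the law of a sum of $n$ independent copies of $X$.

(ii) Let $B(t)=\min\{y_j:t_j\ge t\}$, continued as a constant beyond $\max_jt_j$ if $L=0$. This is a boundary with $B(t_j)\le y_j$, which gives one inequality. If $j$ attains the minimum, then $\Xb_t/B(t)\le\Xb_{t_j}/y_j$, and $j\to\infty$ as $t\to L$. This gives the other.

(iii) By \eqref{pru} there is a $\delta\in(0,1)$ such that $P(X^*_s\ge x/2)\le1/10$ whenever $s\le\delta m(x)$. For any neighbourhood $V$ of $L$, the set $\{(s,x):x\in V,\ 0<s<\delta G(x)\}$ has infinite mass under the nonatomic measure $\rmd s\,\Pi(\rmd x)$. Choose a subset $R$ of mass one. With probability $1-e^{-1}$ there is an $s$ with $(s,\Delta X_s)\in R$. By the compensation formula, the expected number of such $s$ with $X_{s-}\le-\Delta X_s/2$ is at most $1/10$.

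So with probability at least $1/2$ there is an $s$ for which
\[
\Delta X_s\in V,\qquad s<g(\Delta X_s),\qquad X_s>\Delta X_s/2>B(s)/2 .
\]
These events decrease as $V$ shrinks, so with probability at least $1/2$ they all occur. The corresponding times tend to $L$: for $L=0$ because $s<g(\Delta X_s)$, and for $L=\infty$ because $X_s\to\infty$. Since $\ell(B)$ is constant, the result follows.
\halmos

Now write
\[
m_k=m(x_k),\quad w_k=w(x_k),\quad \pi_k=\pibar^+(x_k),\quad p_k=m_k\pi_k,\quad
\cD_\ve=\{k:p_{k+1}\le\ve p_k\}.
\]
By \eqref{pru}, $p_k\le C$ and $m_k\le m_{k+1}\le Cm_k$.

\begin{lem}\label{l4}
Condition \eqref{II} holds iff $\sum_Lp_k{\bf 1}_{\{k\in\cD_\ve\}}=\infty$ for every $\ve>0$.
\end{lem}

\pf{Lemma \ref{l4}}
Let $\cD'_\ve=\{k:\pi_{k+1}\le\ve\pi_k\}$. Since $\cD_\ve\subset\cD'_\ve\subset\cD_{C\ve}$, we may work with $\cD'_\ve$. Take $\ve<1$.

Suppose $\pibar^+(2x)\le\ve^2\pibar^+(x)$ for some $x\in[x_k,x_{k+1})$. Then $\pi_{k+2}\le\ve^2\pi_k$. So either $k\in\cD'_\ve$, or else $k+1\in\cD'_\ve$ and $p_k\le p_{k+1}/\ve$. The interval $[x_k,x_{k+1})$ contributes at most $Cp_k$ to the integral in \eqref{II}. Thus convergence of the sum for $\ve$ implies convergence of the integral for $\ve^2$.

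Conversely let $k\in\cD'_{\ve^4}$, and put $u_i=2^{i/2}x_k$. There is a first $i\in\{0,1,2,3\}$ with $\pibar^+(u_{i+1})\le\ve\pibar^+(u_i)$. For $x\in[u_{i-1},u_i]$ we then have $\pibar^+(2x)\le\ve\pibar^+(x)$ and $\pibar^+(x)\ge\ve^3\pi_k$. So $[x_{k-1},x_{k+1}]$ contributes at least $\ve^3p_k/C$ to the integral. Thus convergence of the integral for $\ve$ implies convergence of the sum for $\ve^4$.
\halmos

The next proposition is the main step. When \eqref{I} fails, it compares the chance of an upward exit with the chance of one large jump. The scales where the comparison breaks down are charged to steep falls of $\pibar^+$.

\begin{prop}\label{key}
Suppose \eqref{I} fails.

\noindent(a) If \eqref{II} holds, then for every $\ve\in(0,1/2]$ there is an $H<\infty$ such that
\begin{equation}\label{good}
\sum\nolimits_Lp_k{\bf 1}_{\{k\in\cD_\ve,\ w_{k+1}\le Hp_k\}}=\infty .
\end{equation}
(b) If \eqref{II} fails, then for every $j\ge1$ there are $H_j<\infty$ and numbers $e_k\ge0$ with $\sum_Le_k<\infty$, such that
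\begin{equation}\label{dom}
w_{k-j}\le H_jp_k+e_k\quad\text{for all $k$ near $L$}.
\end{equation}
\end{prop}

\pf{Proposition \ref{key}}
In case (a), fix $\ve$. If $p_k{\bf 1}_{\{k\in\cD_\ve\}}$ does not tend to $0$ as $x_k\to L$, then \eqref{good} holds for large $H$, simply because $w_{k+1}\le1$. In case (b), use Lemma \ref{l4} to choose $\ve\le1/2$ with $\sum_Lp_k{\bf 1}_{\{k\in\cD_\ve\}}<\infty$. So in both cases we may assume that
\begin{equation}\label{null}
p_k{\bf 1}_{\{k\in\cD_\ve\}}\to0\quad{\rm as}\ x_k\to L .
\end{equation}
We first show that for some $H$ and all $k$ near $L$,
\begin{equation}\label{lin}
2w_{k+1}\le\ve w_k+Hp_k .
\end{equation}
Let $\eta=\ve/56$, and choose an integer $n\ge1$ with $\exp(1-4^n/2)\le\eta/3$. As \eqref{I} fails, \eqref{small} holds with a fixed $N$ for all $y$ near $L$. Apply it with $x=x_k$, $y=x_{k-n}$ and $t=3m_k/\eta$. Since $t\pi_{k-n}\le3C^np_{k-n}/\eta$, there is a $\delta>0$ such that, for $k$ near $L$,
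\[
p_{k-n}\le\delta\quad{\rm implies}\quad w_k\le\eta .
\]
In that event \eqref{quad} gives $2w_{k+1}\le16p_k+\ve w_k$.

Suppose instead that $p_{k-n}>\delta$. By \eqref{null}, no $i\in\cD_\ve$ near $L$ has $p_i>\delta\ve^n$. By induction, therefore, $p_{k-n+i}>\delta\ve^i$ for $0\le i\le n$. In particular $w_{k+1}\le1\le p_k/(\delta\ve^n)$. This proves \eqref{lin}.

Call $k$ {\em regular} if $w_{k+1}\le Hp_k$, and {\em exceptional} otherwise. By \eqref{lin}, $w_{k+1}\le\ve w_k$ for exceptional $k$. Hence, for a run $a,a+1,\dots,b$ of exceptional indices,
\[
\sum_{k=a}^bw_{k+1}\le(\ve+\ve^2+\cdots)w_a\le w_a .
\]
If $a-1$ is regular, then $w_a\le Hp_{a-1}$. Moreover
\[
Hp_a<w_{a+1}\le\ve w_a\le\ve Hp_{a-1},
\]
so that $a-1\in\cD_\ve$. In a finite interval of indices near $L$, every maximal run of exceptional indices, except possibly the first, is preceded by a regular index in the interval. Summing over the runs and enlarging the interval, we obtain
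\begin{equation}\label{charge}
\sum\nolimits_Lw_{k+1}{\bf 1}_{\{k\ {\rm exceptional}\}}\le1+H\sum\nolimits_Lp_k{\bf 1}_{\{k\in\cD_\ve,\ k\ {\rm regular}\}} .
\end{equation}

(a) For exceptional $k$ we have $p_k\le w_{k+1}/H$. So if the sum in \eqref{good} were finite, \eqref{charge} would give $\sum_Lp_k{\bf 1}_{\{k\in\cD_\ve\}}<\infty$, contrary to Lemma \ref{l4}.

(b) Here the right side of \eqref{charge} is finite, so $w_{k+1}\le Hp_k$ up to a summable error. Also
\[
p_k\le\ve^{-1}p_{k+1}+p_k{\bf 1}_{\{k\in\cD_\ve\}},
\]
and the last term is summable. Using this $j-1$ times gives \eqref{dom}.
\halmos

\pf{Theorem \ref{t2}}
Suppose $I(B)<\infty$, fix $j\ge0$, and write $G_k=G(x_k)$. Divide the indices near $L$ into the maximal blocks $\{a,\dots,b\}$ on which $\lceil\log_2G_k\rceil$ is constant. The blocks are finite, since $G_k\to L$. To each block attach the event
\[
F_a=\{\tau(x_{a-j-1})\le T^*(x_b)\wedge g(x_b)\}.
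\]
The stopping time on the right has mean at most $G_b\le2G_a$. We use \eqref{draw} with $x=x_{a-j-2}$, then \eqref{pru}, and then \eqref{dom} with $j+2$ in place of $j$. As $G_a\le m_a$, this gives
\[
P(F_a)\le\frac{2G_aw_{a-j-2}}{m_{a-j-2}}\le c\,(G_a\pi_a+e_a),
\]
where $c$ does not depend on the block. The numbers $G_a$ lie in different dyadic ranges, so $\sum_{a:\,x_a<x}G_a\le4G(x)$. When $L=0$ this sum is also bounded in $x$. Consequently
\[
\sum_aG_a\pi_a=\int_{(0,\infty)}\ \sum_{a:\,x_a<x}G_a\ \Pi(\rmd x)<\infty .
\]
Thus a.s. only finitely many $F_a$ occur.

Now suppose $X_t>4^{-j}B(t)$, and choose $k$ with $x_{k-j-1}<M_t\le x_{k-j}$. Then $B(t)<x_k$, and $X^*_t\le x_k$ by \eqref{rise}. Hence
\[
\tau(x_{k-j-1})\le t\le T^*(x_k)\wedge g(x_k),
\]
so $F_a$ occurs for the block containing $k$. If such times $t$ tend to $L$, then $x_k\to L$. Indeed $M_t\to0$ when $L=0$, and $x_k>B(t)\to\infty$ when $L=\infty$. It follows that $\ell(B)\le4^{-j}$, and so $\ell(B)=0$.

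Next let $B$ be any boundary with $\ell(B)<\infty$. For large $\lambda$ we have $\ell(\lambda B)<1/2$, so $I(\lambda B)<\infty$ by Lemma \ref{l3}(iii). By the first part, $\ell(B)=\lambda\ell(\lambda B)=0$. Lemma \ref{l3}(iii) now gives $I(B)<\infty$.
\halmos

\pf{Theorem \ref{t1}}
Necessity is contained in Theorem \ref{t2}. For sufficiency we construct a boundary with $0<\ell(B)<\infty$.

{\em Suppose \eqref{I} holds.} As in \cite{Ke} and \cite{P81}, we work along a sparse sequence of scales. Choose $r_n\to L$ with
\[
2r_nA(r_n)+U(r_n)>0,\qquad \pibar^+(r_n)/h(r_n)\to0,
\]
and let $t_n=1/h(r_n)$, so that $t_n\to L$. The variable $Y_n=Z^{r_n}_{t_n}/r_n$ is infinitely divisible, with L\'evy measure carried by $[-1,1]$. Its mean $\mu_n$ and variance $v_n$ satisfy
\[
|\mu_n|+v_n=1,\qquad 2\mu_n+v_n\ge0,
\]
and its fourth cumulant is at most $v_n$. So along a subsequence $Y_n$ converges in law, together with its first two moments, to an infinitely divisible $Y$. The L\'evy measure of $Y$ is carried by $[-1,1]$, and its mean $\mu$ and variance $v$ satisfy the same two relations.

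If $Y\le0$ a.s., then $-Y$ is the value at time one of a subordinator with jumps at most one. This gives $v\le-\mu\le v/2$, so $\mu=v=0$, which is impossible. Hence $P(Y>0)>0$.

Deleting from $X$ its jumps below $-r_n$ leaves a process which dominates $Z^{r_n}$ and is independent of the deleted jumps. With probability at least $e^{-1}$ there are no such jumps by time $t_n$. Thus $P(X_{t_n}>ar_n)\ge e^{-1}P(Y_n>a)$ for all $a$. Passing to a further subsequence, we may assume that for some $a>0$ and all $n$,
\[
P(X_{t_n}>ar_n)\ge a,\qquad t_n\pibar^+(r_n)\le2^{-n},
\]
and that the intervals $[t_n,2t_n]$ are disjoint. When $L=0$ we may also assume $P(\Xb_{t_n}>1/n)\le1/n$.

For $n>1/a$ let $y_n=\inf\{y:P(\Xb_{t_n}>y)\le1/n\}$. Then $y_n\ge ar_n$, $y_n\to L$, and
\[
P(\Xb_{t_n}>y_n)\le1/n\le P(\Xb_{t_n}\ge y_n).
\]
By \eqref{hj},
\[
P(\Xb_{2t_n}>4y_n+2r_n)\le2P(\Xb_{t_n}>2y_n+r_n)\le2(2^{-n}+n^{-2}).
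\]
Therefore $\limsup_n\Xb_{2t_n}/y_n\le4+2/a$ a.s.

In the other direction, the events $E_n=\{\sup_{s\le t_n}(X_{t_n+s}-X_{t_n})\ge y_n\}$ are independent, and $\sum P(E_n)=\infty$. Split a finite union of the $E_n$ according to the largest $t_n$ for which $E_n$ occurs. The piece belonging to $t_n$ depends only on increments after $t_n$, so it is independent of $X_{t_n}$. Hence for every $n_0$,
\[
P\Big(\bigcup_{n\ge n_0}E_n\cap\{X_{t_n}>0\}\Big)\ge aP\Big(\bigcup_{n\ge n_0}E_n\Big)=a .
\]
So $\limsup_n\Xb_{2t_n}/y_n\ge1$ with positive probability. Lemma \ref{l3}(ii) provides a boundary with $1\le\ell(B)\le4+2/a$.

{\em Suppose \eqref{II} holds and \eqref{I} fails.} For $i\ge1$ let $\ve_i=2^{-i}$, and let $H(i)$ be the corresponding constant in \eqref{good}. Choose $\delta_i\in(0,1]$ so that
\[
\delta_ip_k\le1\quad{\rm and}\quad\delta_iH(i)^2p_k\le\ve_i\quad{\rm for\ all}\ k.
\]
By \eqref{good} there are disjoint finite sets $\cK_i$ such that
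\[
p_{k+1}\le\ve_ip_k\ \ {\rm and}\ \ w_{k+1}\le H(i)p_k\ \ {\rm for}\ k\in\cK_i,\qquad
1\le\sum_{k\in\cK_i}\delta_ip_k\le2 .
\]
Put $t_k=\delta_im_k$ for $k\in\cK_i$. Each $\cK_i$ can be taken as near to $L$ as we please, so we can arrange that $x_k\to L$ and $t_k\to L$ along $\bigcup_i\cK_i$. Let $B$ be the boundary which Lemma \ref{l3}(ii) assigns to the pairs $(t_k,x_k)$.

For $k\in\cK_i$, \eqref{draw} gives
\[
P(\Xb_{t_k}>2x_{k+1})\le w_{k+1}t_k/m_{k+1}\le\delta_iH(i)p_k .
\]
So by \eqref{hj}, with $y=2x_{k+1}$ and $x=x_{k+1}$,
\[
P(\Xb_{t_k}>20x_k)\le\delta_ip_{k+1}+(\delta_iH(i)p_k)^2\le2\ve_i\delta_ip_k .
\]
The sum of these bounds is at most $4\sum\ve_i$, and therefore $\ell(B)\le20$.

On the other hand, $B(t_k)\le x_k$ and $t_k\le m_k$, so $G\ge t_k$ on $(x_k,x_{k+1}]$. This interval has $\Pi$-measure $\pi_k-\pi_{k+1}\ge\pi_k/2$. Each $\cK_i$ thus contributes at least $1/2$ to $\int G\,\rmd\Pi$. Hence $I(B)=\infty$, and $\ell(B)\ge1/2$ by Lemma \ref{l3}(iii).

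Finally, in either case let
\[
\widetilde B(t)=\frac{1+2t}{1+t}\int_1^2B(ut)\,\rmd u .
\]
This is continuous and strictly increasing, and $B(t)\le\widetilde B(t)\le2B(2t)$. By Lemma \ref{l3}(i), $\ell(B)/4\le\ell(\widetilde B)\le\ell(B)$. So $\ell(\widetilde B)\widetilde B$ satisfies \eqref{exact}.
\halmos

\pf{Theorem \ref{t3}}
It is enough to prove the following two implications, and to apply them to the multiples of $B$:
\[
I(B)+J(B)<\infty\ \Longrightarrow\ \ell(B)\le16,\qquad
\ell(B)<1/6\ \Longrightarrow\ I(B)+J(B)<\infty .
\]
Write $g_k=g(x_k)$ and $\Gamma_k=\Gamma(g_k,x_k)$.

Assume $I(B)+J(B)<\infty$. Call a jump of size $z>0$ at time $s$ {\em early} if $s\le g(z)\wedge T^*(16z)$. By the compensation formula and \eqref{pru}, the expected number of early jumps with size near $L$ is at most $C\int_LG\,\rmd\Pi$. So a.s. there are finitely many.

Next take the steps \eqref{steps} of size $x_k$, and let $\nu$ be the first $i$ with $X^*_{\rho_i}>16x_k$. Then $\rho_\nu\le T^*(17x_k)$, so Wald's identity gives $E\nu\le m(17x_k)/m_k\le C$. Let $F_k$ be the event that, for some $i<\nu$ and $s\le g_k$, we have $X_{\rho_i+s}-X_{\rho_i}>3x_k$ with no jump larger than $x_k$ in $(\rho_i,\rho_i+s]$. By the strong Markov property and \eqref{gup}, $P(F_k)\le Ce^{-2\Gamma_k}$. So a.s. only finitely many $F_k$ with $k$ near $L$ occur.

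Suppose $X_t>16B(t)$, and choose $k$ with $4x_k<M_t\le16x_k$. Then $B(t)<x_k$, so $t\le g_k$, and $X^*_t\le16x_k$ by \eqref{rise}. Any jump larger than $x_k$ in $[0,t]$ is therefore early, and has size at most $16x_k$. If there is no such jump, choose $s_1\le s_2\le t$ with $X_{s_2}-X_{s_1}>4x_k$, and $i$ with $\rho_i\le s_1<\rho_{i+1}$. Then $i<\nu$ and $X_{s_2}-X_{\rho_i}>3x_k$, so $F_k$ occurs. As before, $x_k\to L$ if such times $t$ tend to $L$. Both possibilities are then eventually excluded, and so $\ell(B)\le16$.

Now assume $\ell(B)<1/6$. Then $I(B)<\infty$ by Lemma \ref{l3}(iii), and $\limsup_{t\to L}\Xb_{3t}/B(t)<1/2$ by Lemma \ref{l3}(i). We have $B(t)<x_k$ for $t<g_k$, and a.s. $X$ does not jump at any of the times $3g_k$. So a.s. $\Xb_{3g_k}\le x_k/2$ for all $k$ sufficiently near $L$. Thus the set $\cK$ of indices in a small enough neighbourhood of $L$ satisfies
\begin{equation}\label{half}
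P(\Xb_{3g_l}\le x_l/2\ {\rm for\ all}\ l\in\cK)\ge1/2 .
\end{equation}
Let $E_k=\{T(x_k)\le3g_k,\ T(x_k)<\zeta_{x_k}\}$. On $E_k$ we have $T(x_k)>0$ and $\Xb_{T(x_k)}\le2x_k\le x_l/2$ for all $l>k$. Applying \eqref{half} to the increments after $T(x_k)$ gives
\[
P\Big(E_k\setminus\bigcup_{l\in\cK,\,l>k}E_l\Big)\ge\frac12P(E_k),\qquad k\in\cK .
\]
The events on the left are disjoint, so $\sum_{k\in\cK}P(E_k)\le2$. By \eqref{glow}, $J(B)<\infty$.
\halmos

\section{Exact Boundaries for Random Walks}\label{s5}

Let $S_n=\xi_1+\dots+\xi_n$, where the $\xi_i$ are independent copies of a random variable $\xi$ which is not a.s. zero. Let $X_t=S_{N_t}$, where $(N_t)$ is an independent Poisson process of rate one, and take $L=\infty$. For this process
\begin{equation}\label{rw}
\pibar^+(x)=P(\xi>x),\qquad A(x)=E\big((\xi\wedge x)\vee(-x)\big),\qquad U(x)=E(\xi^2\wedge x^2).
\end{equation}

\begin{thm}\label{t4}
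(a) There is a positive monotone sequence $\beta_n$ with $\limsup_nS_n/\beta_n=1$ a.s. iff the functions \eqref{rw} satisfy \eqref{I} or \eqref{II} at $L=\infty$.

\noindent(b) Let $\xi$ be nondegenerate with $E|\xi|<\infty$. There is a positive monotone sequence $\beta_n$ for which $\limsup_n(S_n-ES_n)/\beta_n$ is a.s. a finite nonzero constant iff the condition in (a) holds for $\xi-E\xi$.

\noindent(c) If $0<\beta_n\uparrow\infty$ and $B(t)=\beta_{\lceil t\rceil}$, then Theorems \ref{t2} and \ref{t3} hold with $\limsup_nS_n^+/\beta_n$ in place of $\ell(B)$, and with $12$ and $32$ in place of $6$ and $16$.
\end{thm}

\pf{Theorem \ref{t4}}
Since $\limsup S_n=\pm\infty$, only sequences $\beta_n\uparrow\infty$ need be considered. Let $B$ be any boundary, let $\overline S_n=\max_{0\le i\le n}S_i$, and put
\[
\ell_S=\limsup_nS_n^+/B(n)=\limsup_n\overline S_n/B(n).
\]
This is a.s. constant. As $N_t/t\to1$, we have $\Xb_{t/2}\le\overline S_{\lfloor t\rfloor}\le\Xb_{2t}$ for all large $t$, a.s. Lemma \ref{l3}(i), applied to $(X_{t/2})$ and to $X$, gives
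\[
\ell(B)/2\le\ell_S\le2\ell(B).
\]
Parts (a) and (c) now follow from Theorems \ref{t1}--\ref{t3}. For (b), a nondegenerate walk with mean zero oscillates, so the constant cannot be negative, and (a) applies.
\halmos

\noindent{\bf Remark:}\ The formulation in \cite{P81} also allows a negative upper limit. With centering at $0$ this can occur, but the case reduces to known results. It forces $S_n\to-\infty$. If $E|\xi|<\infty$, this means $E\xi<0$, and $\beta_n=n$ will do. If $E|\xi|=\infty$, Erickson's criterion \cite{Er} for $S_n\to-\infty$ is
\[
\int_{(0,\infty)}\frac{x}{E(\xi^-\wedge x)}\,P(\xi\in\rmd x)<\infty .
\]
It is preserved when $\xi^+$ is multiplied by any constant greater than one, so it implies $S_n\sim-\sum_{i\le n}\xi_i^-$ a.s. The question is then whether $\liminf_n\sum_{i\le n}\xi_i^-/\beta_n=1$ for some $\beta_n$. Pruitt \cite{P90} gave a necessary and sufficient condition for this. Theorem \ref{t4} therefore supplies the remaining cases of the one-sided problem for both centerings.

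\end{document}
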